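\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hS}{\hat{\Sigma}}

\begin{document}

\title{A short proof of the Mar\v{c}enko--Pastur law\\ for Tyler's M-estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of a theorem of Zhang, Cheng and Singer. For $n$ standard Gaussian samples in $\reals^p$, with $p/n$ bounded away from $0$ and $1$, the rescaled Tyler's M-estimator is within $\eps$ of the sample covariance matrix in operator norm, except with probability $Cne^{-c\eps^2n}$. The main step is a deterministic inequality, obtained by evaluating Tyler's equation at the two samples of largest and smallest weight. It replaces the optimization problem, the Hessian estimates and the fixed point argument of the original proof. The Mar\v{c}enko--Pastur law for the estimator follows.
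\end{abstract}

\section{Introduction}

The usual estimate of the covariance of centered data $x_1,\ldots,x_n\in\reals^p$ is $S_n=\sum_{j=1}^n x_jx_j^\top/n$. A few very long samples can dominate this sum, which makes it unreliable when the tails are heavy.

Tyler~\cite{Tyler} proposed an estimator that depends only on the directions of the samples. It is the positive definite matrix $\hS$ satisfying
\begin{equation}\label{eq:tyler}
\hS=\frac pn\sum_{j=1}^n\frac{x_jx_j^\top}{x_j^\top\hS^{-1}x_j},\qquad \tr\hS=1.
\end{equation}
Kent and Tyler~\cite{KT} showed that for $n>p$ nonzero samples there is exactly one solution, provided that each subspace of dimension $1\le d<p$ contains fewer than $nd/p$ of them. This holds almost surely for i.i.d.\ samples with a density, since such a subspace then contains at most $d$ samples.

\subsection{Earlier analyses in high dimension}

D\"umbgen~\cite{Dumbgen} studied $\hS$ when $p/n\to0$. When $p/n\to y\in(0,1)$ and the samples are standard Gaussian, the spectral distribution of $S_n$ tends to the law of Mar\v{c}enko and Pastur~\cite{MP}, with density
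\begin{equation}\label{eq:mp}
\frac{\sqrt{(y_+-x)(x-y_-)}}{2\pi yx}\quad\text{on }[y_-,y_+],\qquad y_\pm=(1\pm\sqrt y)^2.
\end{equation}
Frahm and Jaekel~\cite{FJ} conjectured the same limit for $p\hS$.

Zhang, Cheng and Singer~\cite{ZCS} obtained this limit from a bound on $\|p\hS-S_n\|$, which is Theorem~\ref{thm:main} below. They write $\hS$ as a weighted sum of the matrices $x_jx_j^\top$ and characterize the weights by an optimization problem. They then bound the inverse and the variation of its Hessian, and locate the minimizer with Schauder's fixed point theorem. Romanov, Kur and Nadler~\cite{RKN} found and repaired a gap in the bound on the inverse, and covered much larger classes of distributions. For the class containing the Gaussian, their Theorem~2 controls the weights with failure probability $Cn^2\exp(-c\min\{\eps^2n,\sqrt n\})$. Franks and Moitra~\cite{FM} and Lau and Ramachandran~\cite{LR} took a different route, through expansion properties and a gradient flow for frame scaling. Their results compare $\hS$ with the population matrix and require $n/p$ to be large.

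Couillet, Pascal and Silverstein~\cite{CPS1,CPS2} analyzed Maronna's M-estimators by examining the samples of extreme weight. Couillet and McKay~\cite{CM} extended that method to regularized versions of Tyler's estimator, and remarked that it is hard to apply to \eqref{eq:tyler} itself.

\subsection{Main results}

We prove the theorem of \cite{ZCS}, with its stated probability bound and for every $0<y<1$, by an argument with extreme weights. The new ingredient is Lemma~\ref{lem:det}. It says that Tyler's weights are nearly equal whenever the projection onto the column space of the data matrix has a nearly constant diagonal and its rows overlap. For Gaussian samples, both properties follow from rotation invariance and scalar tail bounds (Lemma~\ref{lem:gauss}).

Several ideas are borrowed. Looking at extreme weights comes from \cite{CPS1,CPS2}. The reduction to the weights and the treatment of the diagonal follow \cite{ZCS}. That paper also has the idea that most entries in each row of the projection should not be small, and uses it to invert the Hessian. We measure the overlap of two rows as in Dobrushin's ergodic coefficient for Markov chains~\cite{Dobrushin}. No lemma from these works is assumed.

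Section~\ref{sec:main} states the two lemmas and derives the theorem and the spectral law. Section~\ref{sec:proofs} proves the lemmas.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, and $A\preceq B$ means that $B-A$ is positive semidefinite. We fix $0<\delta\le1/2$ and assume $\delta\le p/n\le1-\delta$. The positive constants $C,c,c'$ depend only on $\delta$ and may change from line to line.

\section{Tyler's M-estimator in the Proportional Regime}\label{sec:main}

Section~\ref{sec:weights} is deterministic. Section~\ref{sec:gauss} treats standard Gaussian samples, and Section~\ref{sec:spectral} passes to elliptical samples and to the spectrum.

\subsection{Properties of the weights}\label{sec:weights}

Let $x_1,\ldots,x_n$ be nonzero vectors for which \eqref{eq:tyler} has a solution $\hS$. Let $X$ be the $n\times p$ matrix with rows $x_j^\top$, and let
\[
P=X(X^\top X)^{-1}X^\top
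\]
be the orthogonal projection onto its column space. Define
\[
w_j=\frac{p/n}{x_j^\top\hS^{-1}x_j},\qquad a=\min_jw_j,\qquad b=\max_jw_j,\qquad\theta=\frac ab.
\]
Equation \eqref{eq:tyler} says that $\hS=\sum_jw_jx_jx_j^\top$, so $aX^\top X\preceq\hS\preceq bX^\top X$. Taking traces gives $a\le1/\tr(X^\top X)\le b$, and therefore
\begin{equation}\label{eq:sandwich}
\theta\,\frac{S_n}{\tr S_n}\preceq\hS\preceq\frac1\theta\,\frac{S_n}{\tr S_n}.
\end{equation}
The task is thus to show that $\theta$ is close to $1$.

\begin{lemma}\label{lem:det}
If $w_i=b$ and $w_k=a$, then
\[
(1-\theta)\sum_{j=1}^n\min(P_{ij}^2,P_{kj}^2)\le P_{kk}-P_{ii}.
\]
\end{lemma}

\subsection{Standard Gaussian samples}\label{sec:gauss}

Now let the $x_j$ be i.i.d.\ $\mathcal N(0,I)$. We use three standard tail bounds: for a chi-squared variable \cite[Example 2.11]{Wainwright}, for a binomial variable~\cite{Hoeffding}, and for the norm of a Gaussian matrix \cite[Theorem II.13]{DS}. They are
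\begin{align}
\Pr\bigl(|\chi^2_m/m-1|>t\bigr)&\le2e^{-mt^2/8} &&(0<t\le1),\label{eq:chi}\\
\Pr\bigl(\mathrm{Bin}(m,q)\ge(q+t)m\bigr)&\le e^{-2mt^2} &&(t>0),\label{eq:bin}\\
\Pr\bigl(\|X\|>\sqrt n+\sqrt p+t\bigr)&\le e^{-t^2/2} &&(t>0).\label{eq:norm}
\end{align}

\begin{lemma}\label{lem:gauss}
Let $0<\eps\le\delta/2$. With probability at least $1-Cne^{-c\eps^2n}$, all indices $i,k$ satisfy
\[
\text{\rm(a)}\quad\Bigl|P_{ii}-\frac pn\Bigr|\le\eps,\qquad\qquad
\text{\rm(b)}\quad\sum_{j=1}^n\min(P_{ij}^2,P_{kj}^2)\ge\frac{\delta}{384}.
\]
\end{lemma}

\begin{thm}[{\cite[Theorem 2.3]{ZCS}}]\label{thm:main}
Let $x_1,\ldots,x_n$ be i.i.d.\ $\mathcal N(0,I)$ in $\reals^p$, with $\delta\le p/n\le1-\delta$. There are $C,c,c'>0$ such that, for all $0<\eps<c'$,
\begin{equation}\label{eq:main}
\Pr\bigl(\|p\hS-S_n\|\le\eps\bigr)\ge1-Cne^{-c\eps^2n}.
\end{equation}
In particular, $\|p\hS-S_n\|\to0$ almost surely when $n\to\infty$ and $p/n\to y\in(0,1)$.
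\end{thm}

\begin{proof}
Put $K=768/\delta$ and let $0<\eps\le1/(4K)$. The variable $\tau=\tr(S_n)/p$ has the law of $\chi^2_{np}/(np)$. By Lemma~\ref{lem:gauss}, \eqref{eq:chi}, and \eqref{eq:norm} with $t=\sqrt n$, there is an event of probability at least $1-Cne^{-c\eps^2n}$ on which (a) and (b) hold, $|\tau-1|\le\eps$, and $\|S_n\|\le9$.

On this event Lemma~\ref{lem:det} gives $(1-\theta)\delta/384\le2\eps$, that is, $\theta\ge1-K\eps$. Hence both $\theta/\tau$ and $\theta\tau$ are at least $1-2K\eps\ge1/2$, and \eqref{eq:sandwich} yields
\begin{equation}\label{eq:relative}
(1-2K\eps)S_n\preceq\frac\theta\tau S_n\preceq p\hS\preceq\frac1{\theta\tau}S_n\preceq(1+4K\eps)S_n.
\end{equation}
So $\|p\hS-S_n\|\le36K\eps$, and replacing $\eps$ by $\eps/(36K)$ proves \eqref{eq:main}. For fixed $\eps$ the failure probabilities are summable in $n$, so the Borel--Cantelli lemma gives the almost sure convergence.
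\end{proof}

The weights, rescaled to have mean one, all lie in $[\theta,1/\theta]$. The proof therefore also recovers the uniform bound on the weights in \cite[Lemma 2.2]{ZCS}.

\subsection{Elliptical samples and the spectral distribution}\label{sec:spectral}

A sample from a centered elliptical density with positive definite shape matrix $T_p$ can be written as $x_j=r_jT_p^{1/2}g_j$. Here the $g_j$ are i.i.d.\ $\mathcal N(0,I)$, and the scalars $r_j>0$ may depend on them.

\begin{cor}[{\cite[Corollary 2.4]{ZCS}}]
Let the samples be of this form, and let $p/n\to y\in(0,1)$. Suppose that the spectral distribution of $T_p$ converges weakly to a probability measure $H$. Then, almost surely, the spectral distribution of $\tr(T_p)\hS$ converges weakly to the generalized Mar\v{c}enko--Pastur law, whose Stieltjes transform satisfies
\[
s(z)=\int\frac{\mathrm dH(t)}{t\{1-y-yz\,s(z)\}-z},\qquad\operatorname{Im}z>0.
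\]
For $T_p=I$ the limit has the density \eqref{eq:mp}.
\end{cor}

\begin{proof}
The $r_j$ cancel in \eqref{eq:tyler}, so we may set them all equal to $1$. The spectral distribution of the resulting $S_n$ converges almost surely to the stated law \cite{MP,Silverstein}.

The projection $P$ is the same for the $x_j$ as for the $g_j$, so Lemma~\ref{lem:gauss} applies. In an eigenbasis of $T_p$, the ratio $\tau=\tr S_n/\tr T_p$ is a convex combination of $p$ variables with law $\chi^2_n/n$. By \eqref{eq:chi}, $|\tau-1|\le\eps$ except with probability $2pe^{-\eps^2n/8}$. Thus \eqref{eq:relative} holds with $\tr(T_p)\hS$ in place of $p\hS$, with probability at least $1-Cne^{-c\eps^2n}$. By the min--max principle and the Borel--Cantelli lemma, the ratios of the corresponding ordered eigenvalues of $\tr(T_p)\hS$ and $S_n$ tend to $1$ uniformly, almost surely. The two spectral distributions therefore have the same weak limit.
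\end{proof}

\section{Proof of Lemmas}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:det}}

Put $u_j=(X^\top X)^{-1/2}x_j$ and $M=\sum_jw_ju_ju_j^\top=(X^\top X)^{-1/2}\hS(X^\top X)^{-1/2}$. Then
\[
\sum_ju_ju_j^\top=I,\qquad u_l^\top u_j=P_{lj},\qquad w_j\,u_j^\top M^{-1}u_j=\frac pn.
\]
Every eigenvalue $t$ of $M$ lies in $[a,b]$, so it satisfies $(b-t)/b\le(b-t)/t$ and $(t-a)/b\le(t-a)/t$. In matrix form,
\[
\frac{bI-M}{b}\preceq bM^{-1}-I,\qquad\frac{M-aI}{b}\preceq I-aM^{-1}.
\]
Evaluate the first inequality at $u_i$, where $w_i=b$, and the second at $u_k$, where $w_k=a$. This gives
\[
\sum_j\frac{b-w_j}{b}\,P_{ij}^2\le\frac pn-P_{ii},\qquad
\sum_j\frac{w_j-a}{b}\,P_{kj}^2\le P_{kk}-\frac pn.
\]
For each $j$, the two coefficients $(b-w_j)/b$ and $(w_j-a)/b$ are nonnegative and sum to $1-\theta$. Adding the two inequalities proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:gauss}}

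By enlarging $C$ we may assume $n\ge9$. For every orthogonal $n\times n$ matrix $O$, the matrix $OX$ has the law of $X$, so $OPO^\top$ has the law of $P$. Fix an index $i$.

\medskip\noindent(a) By this invariance, $P_{ii}$ has the law of $v^\top Pv$ for every unit vector $v$. It therefore has the law of $g^\top Pg/\|g\|^2$, where $g\sim\mathcal N(0,I_n)$ is independent of $P$. Conditioning on $P$ and diagonalizing it, we get
\[
P_{ii}\overset{d}{=}\frac{g_1^2+\cdots+g_p^2}{g_1^2+\cdots+g_n^2}.
\]
In particular $0<P_{ii}<1$ almost surely. Apply \eqref{eq:chi} with $t=\eps/4$ to the numerator and the denominator. Except with probability $4e^{-p\eps^2/128}$, the ratio $nP_{ii}/p$ lies in $[\frac{1-t}{1+t},\frac{1+t}{1-t}]\subset[1-\eps,1+\eps]$. A union bound over $i$ gives (a).

\medskip\noindent(b) Put $m=n-1$ and $z=(P_{ij})_{j\ne i}\in\reals^m$. Since $P^2=P$, we have $\|z\|^2=P_{ii}(1-P_{ii})>0$. Taking matrices $O$ that fix the $i$-th coordinate vector shows that the law of $z$ is rotation invariant. So $z/\|z\|$ has the law of $h/\|h\|$, where $h\sim\mathcal N(0,I_m)$.

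We have $\Pr(|h_1|<1/4)\le1/(2\sqrt{2\pi})<1/5$. By \eqref{eq:bin} with $t=1/20$ and \eqref{eq:chi} with $t=1$, except with probability $3e^{-m/200}$, at least $3m/4\ge2n/3$ coordinates satisfy $|h_j|\ge1/4$, and $\|h\|^2\le2n$. Hence, except with the same probability,
\begin{equation}\label{eq:row}
P_{ij}^2\ge\frac{P_{ii}(1-P_{ii})}{32n}\quad\text{for at least $2n/3$ indices $j$.}
\end{equation}
By a union bound, (a) and \eqref{eq:row} hold for all $i$ with probability at least $1-Cne^{-c\eps^2n}$. On this event $\delta/2\le P_{ii}\le1-\delta/2$, so the lower bound in \eqref{eq:row} is at least $\delta/(128n)$. Any two sets of at least $2n/3$ indices share at least $n/3$ indices. The sum in (b) is therefore at least $(n/3)\cdot\delta/(128n)=\delta/384$.\qed

\section{Summary}

We derived the operator norm bound of Zhang, Cheng and Singer, and with it the Mar\v{c}enko--Pastur law for Tyler's M-estimator, from one deterministic inequality and two estimates on a random projection. The inequality holds for every data set on which the estimator exists. For other models, such as those of \cite{RKN}, concentration of the weights is thus reduced to analogues of the two estimates in Lemma~\ref{lem:gauss}, neither of which involves Tyler's equation.

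\end{document}
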